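\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Carleson's problem on Siegel linearizers]{Carleson's problem on the Taylor coefficients of Siegel linearizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
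\subjclass[2020]{Primary: 37F50; Secondary: 37F25, 30B10}
\keywords{Siegel disks; small divisors; non-integer critical exponents; self-similarity}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ linearize the map defined by $P'(z)=e^{2\pi i\theta}(1-z)^\rho$ and $P(0)=0$. For $\theta$ of bounded type and small complex $\rho$, we prove that all Taylor coefficients of $h'/(1-h)$ lie within $O(|\rho|)$ of $2/(2+\rho)$, which solves a problem posed by Carleson in 1992. We also estimate the angle of the Siegel disk at the critical point, and prove that the disk is self-similar there when $\theta$ is a quadratic irrational.
\end{abstract}

\section{Introduction}

A Siegel disk is parametrized by a power series, but most of what is known about its boundary comes from geometric arguments. For a quadratic polynomial with rotation number of bounded type, the work of Douady, Ghys, Herman and \'Swi\k{a}tek shows that the boundary is a quasicircle through the critical point; see \cite{Do87}. In \cite{Ca92}, Carleson pointed out that the power series itself displays an unexpected regularity, and asked for a proof of it.

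To state his problem, let $\theta$ be of \emph{bounded type}, that is,
\begin{equation}\label{eq:bt}
\operatorname{dist}(n\theta,\Z)\geq \kappa/|n|\qquad\text{for some $\kappa>0$ and all }n\in\Z\setminus\{0\}.
\end{equation}
Put $\lambda=e^{2\pi i\theta}$ and consider the family
\[
P_\rho(z):=\lambda\,\frac{1-(1-z)^{1+\rho}}{1+\rho},\qquad P_\rho'(z)=\lambda(1-z)^\rho .
\]
The map $P_1$ is a quadratic polynomial. For non-integer $\rho$ the point $z=1$ is a branch point, and we still call it the \emph{critical point}. A \emph{linearizing map} is a solution of $h(\lambda\zeta)=P_\rho(h(\zeta))$ with $h(0)=0$ and $h'(0)\neq0$. It is unique up to a substitution $\zeta\mapsto t\zeta$. Carleson normalizes $h$ to be defined in the unit disk with $h(1)=1$, remarking that for general $\rho$ the critical point is not known to lie on the boundary. He then writes
\[
\frac{h'(\zeta)}{1-h(\zeta)}=\sum_{\nu\geq0}a_\nu\zeta^\nu
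\]
and derives a differential equation which amounts to the recurrence
\begin{equation}\label{eq:carleson}
(\nu+1)a_{\nu+1}=\sum_{j=0}^{\nu}\Big(1+\frac\rho2+\frac{i\rho}2\cot\pi(j+1)\theta\Big)a_ja_{\nu-j}.
\end{equation}
If the cotangents are dropped, \eqref{eq:carleson} has the constant solution $a_\nu=2/(2+\rho)$. It corresponds to $1-h=(1-\zeta)^{2/(2+\rho)}$, and so to a corner of opening $2\pi/(2+\rho)$. For $\rho=1$ and the golden mean, the computer experiments reported in \cite{Ca92} indicate that $|a_\nu-2/3|<0.1$ for all $\nu$, and that the angle at the critical point is about $120^\circ$. Carleson's problem is ``to make the approximation rigorous at least for small $\rho$''.

The dropped term is not small. Infinitely often $|\cot\pi j\theta|$ is comparable to $j$, and its mean over $j\leq n$ grows like $\log n$. Cancellation in sums of this type was studied by Hardy and Littlewood \cite{HL30}, and self-similarity of the golden mean cotangent sum by Knill \cite{Kn12}. In \eqref{eq:carleson}, however, the cotangents are weighted by the unknown sequence, which has jumps at all scales.

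The geometry of bounded type Siegel disks has been studied extensively since 1992. Graczyk and \'Swi\k{a}tek \cite{GS03} found a critical point on the boundary of every such disk that is relatively compact in the domain of the map, and Zhang \cite{Zh11} proved that such disks of rational maps are quasidisks. The self-similarity observed by Manton and Nauenberg \cite{MN83} was proved for quadratic polynomials by McMullen \cite{Mc98}; see also \cite{GaY16}, and \cite{LP08} for numerical work on other critical orders. For maps of the interval and of the circle, critical exponents close to $1$ were treated by Collet--Eckmann--Lanford \cite{CEL80} and Jonker--Rand \cite{JR83}, and exponents close to odd integers by Gorbovickis--Yampolsky \cite{GoY15}. To our knowledge, even the boundedness of $(a_\nu)$ has not been proved for any $\rho\neq0$.

We solve Carleson's problem for all rotation numbers of bounded type and all small complex $\rho$. Define the real numbers
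\begin{equation}\label{eq:b}
b_n:=-n\sum_{j\geq n}\frac{\cot\pi j\theta}{j(j+1)},\qquad n\geq1 .
\end{equation}

\begin{thm}\label{thm:main}
Let $\theta$ satisfy \eqref{eq:bt}. There are constants $\rho_0,C>0$, depending only on $\kappa$, such that the following hold for every $\rho\in\C$ with $0<|\rho|<\rho_0$.
\begin{enumerate}
\item The map $P_\rho$ has a unique linearizing map $h$ with radius of convergence $1$ and $h(1)=1$. It extends to a quasiconformal homeomorphism of $\C$ with complex dilatation at most $C|\rho|$. In particular, the Siegel disk $h(\D)$ is a quasidisk whose boundary contains the critical point.
\item We have $\sup_n|b_n|\leq C$ and, for all $\nu\geq0$,
\[
\Big|a_\nu-\frac{2}{2+\rho}\Big|\leq C|\rho|,\qquad
\Big|a_\nu-\frac{2}{2+\rho}\Big(1+\frac{i\rho}{2+\rho}\,b_{\nu+1}\Big)\Big|\leq C|\rho|^2 .
\]
\item We have $\limsup_{\nu\to\infty}|a_{\nu+1}-a_\nu|\geq|\rho|/7$. Thus $(a_\nu)$ does not converge, and the order of the first estimate in \textup{(2)} is optimal.
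\end{enumerate}
\end{thm}

The arithmetic hypothesis cannot be weakened; see Remark~\ref{rmk:sharp}. For real $\rho$ the first correction to $a_\nu$ is purely imaginary. As a result, Carleson's model gives the angle and the exponent at the critical point up to second order.

\begin{thm}\label{thm:angle}
In Theorem~\ref{thm:main}, suppose that $\rho$ is real. Then, uniformly for $0<t\leq1$ and for $\zeta\in\overline{\D}$ with $0<|1-\zeta|\leq1$,
\begin{align*}
\arg\big(1-h(e^{-it})\big)-\arg\big(1-h(e^{it})\big)&=\frac{2(\pi-t)}{2+\rho}+O(\rho^2),\\
\log|1-h(\zeta)|&=\Big(\frac2{2+\rho}+O(\rho^2)\Big)\log|1-\zeta|+O(|\rho|).
\end{align*}
Here $\arg(1-h)$ is a continuous branch on $\overline{\D}\setminus\{1\}$.
\end{thm}

We also obtain a counterpart of McMullen's self-similarity theorem for non-integer, and even non-real, critical exponents.

\begin{thm}\label{thm:scaling}
In Theorem~\ref{thm:main}, suppose that $\theta$ is a quadratic irrational. There are a number $\alpha>1$, depending only on $\theta$, and a nowhere vanishing holomorphic function $\Lambda$ on $\{|\rho|<\rho_0\}$, such that the maps
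\[
w\longmapsto\frac{1-h(e^{-w/\alpha^k})}{1-h(e^{-1/\alpha^k})}
\]
converge locally uniformly on $\Pi:=\{\re w\geq0\}\setminus\{0\}$ as $k\to\infty$, and
\[
\lim_{\Pi\ni w\to0}\frac{1-h(e^{-w/\alpha})}{1-h(e^{-w})}=\Lambda(\rho).
\]
For real $\rho$ we have $|\Lambda(\rho)|=\alpha^{-2/(2+\rho)+O(\rho^2)}$.
\end{thm}

For the golden mean one can take $\alpha=(3+\sqrt5)/2$. Then $(P_\rho^{q_{n+2}}(1)-1)/(P_\rho^{q_n}(1)-1)\to\Lambda(\rho)$, where the $q_n$ are the Fibonacci numbers. All three theorems concern small $\rho$; we do not prove the numerical observations for $\rho=1$.

We solve \eqref{eq:carleson} by the contraction principle, and the main task is to find a norm in which the sum containing the cotangents is bounded. Our norm measures the oscillation of a sequence in $\ell^2$ along every Bohr set of $\theta$. The cotangent then acts like a singular integral kernel. We split it into a near and a far part, as is customary for Morrey spaces \cite{Pe66}, and Plancherel's theorem removes the logarithmic loss.

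\vskip 0.4cm
\noindent\textbf{Notations.} The following conventions are in force throughout.

- $\D$ is the unit disk, $\T:=\R/\Z$, $e(x):=e^{2\pi ix}$ and $\dn{x}:=\operatorname{dist}(x,\Z)$.

- $A\lesssim B$ and $A=O(B)$ mean that $|A|\leq CB$ with $C$ depending only on $\kappa$.

- $\one_I$ is the indicator function of $I$. Sequences indexed by $n\geq1$ are extended by zero to $\Z$. Products of sequences are termwise, and $*$ denotes convolution.

- For finitely supported $z:\Z\to\C$, we put $(\Delta_lz)_j:=z_{j+l}-z_j$, $\Var z:=\sum_j|z_{j+1}-z_j|$ and $\widehat z(\xi):=\sum_jz_je(j\xi)$.

- We put $c_n:=\cot\pi n\theta$ for $n\neq0$, $c_0:=0$, $\beta:=2/(2+\rho)$ and $\tau:=i\rho/(2+\rho)$.

\section{Preliminaries}

\subsection{The recurrence}
For $n\geq1$ let $d_n:=1/(1-\lambda^n)=(1+ic_n)/2$, so that $1+\rho d_n=(1+\tau c_n)/\beta$. By \eqref{eq:bt}, we have $|c_n|\lesssim n$. The substitution $a_\nu=\beta y_{\nu+1}$ turns \eqref{eq:carleson} into
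\begin{equation}\label{eq:rec}
(n-1)y_n=\sum_{j=1}^{n-1}(1+\tau c_j)y_jy_{n-j},\qquad n\geq2 .
\end{equation}
We need to run Carleson's computation backwards.

\begin{lem}\label{lem:rec}
Let $|\rho|<1$, and let $y$ be a bounded solution of \eqref{eq:rec} with $y_1\neq0$. For $\zeta\in\D$ put
\[
u(\zeta):=\beta\sum_{n\geq1}\frac{y_n}{n}\zeta^n,\qquad v(\zeta):=\rho\beta\sum_{n\geq1}\frac{d_ny_n}{n}\zeta^n,\qquad h:=1-e^{-u}.
\]
Then $h'=\beta y_1e^{v}$ and $h'(\lambda\zeta)=e^{-\rho u(\zeta)}h'(\zeta)$. Moreover, $h$ is a linearizing map of $P_\rho$, where $(1-h)^{1+\rho}$ is read as $e^{-(1+\rho)u}$, and $a_\nu=\beta y_{\nu+1}$.
\end{lem}

\begin{proof}
Let $f:=u'=h'/(1-h)$. Since $u'+v'=\sum_j(1+\tau c_j)y_j\zeta^{j-1}$, the recurrence says that $f'=f(u'+v')$. Hence $f=\beta y_1e^{u+v}$ and $h'=\beta y_1e^v$. The definition of $d_n$ gives $v(\zeta)-v(\lambda\zeta)=\rho u(\zeta)$, which is the second identity. Thus $h(\lambda\zeta)$ and $P_\rho(h(\zeta))$ have the same derivative, and both vanish at $0$.
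\end{proof}

\subsection{A univalence criterion}
We use the following theorem of Becker \cite{Be72}.

\begin{lem}\label{lem:becker}
Let $h$ be holomorphic in $\D$ with $h'\neq0$, and suppose that $(1-|\zeta|^2)|\zeta h''(\zeta)/h'(\zeta)|\leq k<1$ on $\D$. Then $h$ is univalent and extends to a quasiconformal homeomorphism of $\C$ with complex dilatation at most $k$.
\end{lem}

\subsection{Oscillation along Bohr sets}
For $x\in\T$ and a real number $H\geq1$, consider the \emph{Bohr set}
\[
S(x,H):=\{j\in\Z:\dn{j\theta-x}\leq1/H\}.
\]
By \eqref{eq:bt}, distinct elements of $S(x,H)$ differ by at least $\kappa H/2$. Therefore
\begin{equation}\label{eq:count}
\#\big(S(x,H)\cap I\big)\lesssim1+|I|/H\qquad\text{for every interval }I .
\end{equation}

\begin{defi}
For a real number $N\geq1$ and a finitely supported $z:\Z\to\C$, let $[z]_N$ be the least constant such that
\[
\|\Delta_lz\|_{\ell^2(S(x,H))}\leq[z]_N\,(N/H)^{1/4}
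\]
for all $x\in\T$, all $H\in[1,N]$ and all integers $l$ with $|l|\leq H$. Put $\|z\|_N:=\sup|z|+[z]_N$.
\end{defi}

\begin{lem}\label{lem:norm}
The norm $\|\cdot\|_N$ has the following properties.
\begin{enumerate}
\item It is invariant under translations and reflections of $\Z$. Moreover, $\|\re z\|_N\leq\|z\|_N$ and $\|zw\|_N\leq\|z\|_N\|w\|_N$.
\item $\|z\|_N\lesssim\Var z$.
\item If $z$ is supported in $[1,N]$, then $|\widehat z(\xi)|\lesssim N(1+N\dn{\xi})^{-1/4}\|z\|_N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Translations and reflections permute the Bohr sets with a given $H$. The product estimate follows from $|\Delta_l(zw)|\leq\sup|z|\,|\Delta_lw|+\sup|w|\,|\Delta_lz|$.

(2) Bound $|(\Delta_lz)_j|$ by the sum of the increments $|z_{i+1}-z_i|$ between $j$ and $j+l$. By \eqref{eq:count}, each increment is used by $O(1)$ elements $j\in S(x,H)$. So even the $\ell^1$ norm of $\Delta_lz$ on $S(x,H)$ is $O(\Var z)$. Also $\sup|z|\leq\Var z$.

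(3) We may assume $\dn\xi\geq1/N$. Let $l:=\lfloor1/(2\dn\xi)\rfloor$. Then $1\leq l\leq N$ and $|e(l\xi)-1|\geq\sqrt2$. Since $\Z$ is covered by $l$ sets of the form $S(x,l)$, we have $\|\Delta_lz\|_{\ell^2(\Z)}\leq(lN)^{1/4}[z]_N$. As $\Delta_lz$ has at most $2N$ non-zero terms,
\[
\sqrt2\,|\widehat z(\xi)|\leq\|\Delta_lz\|_{\ell^1(\Z)}\lesssim N(l/N)^{1/4}[z]_N .\qedhere
\]
\end{proof}

\subsection{The space of sequences}
Let $X$ be the Banach space of sequences $z=(z_n)_{n\geq1}$ for which
\[
\|z\|:=\sup_{N\geq1}\|z\one_{[1,N]}\|_N<\infty .
\]
This norm dominates the supremum norm. By Lemma~\ref{lem:norm}(2), the constant sequence $\one=(1,1,\dots)$ satisfies $\|\one\|\lesssim1$.

\begin{lem}\label{lem:dyadic}
For every sequence $z$ we have $\|z\|\lesssim\sup_{M=1,2,4,\dots}\|z\one_{(M/2,M]}\|_M$.
\end{lem}

\begin{proof}
Call the supremum $A$, so that $\sup|z|\leq A$. Fix $N$, let $M_0$ be the least power of $2$ with $M_0\geq N$, and split $z\one_{[1,M_0]}$ into its dyadic blocks. Let $|l|\leq H\leq N$.

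The blocks with $M<H$ form one sequence supported in $[1,H]$. By \eqref{eq:count}, they contribute $O(A)$ to the norm of $\Delta_l(z\one_{[1,M_0]})$ in $\ell^2(S(x,H))$. A block with $M\geq H$ contributes at most $A(M/H)^{1/4}$. The total is $O(A(N/H)^{1/4})$, so $\|z\one_{[1,M_0]}\|_N\lesssim A$. It remains to multiply by $\one_{[1,N]}$ and apply Lemma~\ref{lem:norm}(1),(2).
\end{proof}

\begin{lem}\label{lem:tail}
For $z\in X$, the series $\sum_nz_n\zeta^n/n$ converges locally uniformly on $\overline\D\setminus\{1\}$, and for $M\geq1$,
\begin{equation}\label{eq:tail}
\Big|\sum_{n>M}\frac{z_n}{n}\zeta^n\Big|\lesssim\|z\|\,(M|1-\zeta|)^{-1/4}.
\end{equation}
If moreover $|1-\zeta|\leq1$, then
\begin{equation}\label{eq:head}
\sum_{n\geq1}\frac{z_n}{n}\zeta^n=\sum_{n\leq1/|1-\zeta|}\frac{z_n}{n}+O(\|z\|).
\end{equation}
\end{lem}

\begin{proof}
Write $\zeta=re(\xi)$. If $L\geq1$ and $I\subseteq(L,2L]$ is an interval, the sequence $r^nn^{-1}\one_I(n)$ has variation $O(r^L/L)$. By Lemma~\ref{lem:norm} with $N=2L$, the sum over $n\in I$ is
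\[
\lesssim\|z\|\,r^L(1+L\dn\xi)^{-1/4}\lesssim\|z\|\,(L|1-\zeta|)^{-1/4}.
\]
Here we used $r^L\leq(1+L(1-r))^{-1}$ and $|1-\zeta|\leq1-r+2\pi\dn\xi$. Summing over $L=2^iM$ gives the convergence and \eqref{eq:tail}. For \eqref{eq:head}, take $M=1/|1-\zeta|$ and use $|\zeta^n-1|\leq n|1-\zeta|$ for $n\leq M$.
\end{proof}

\section{Construction of a bounded solution of the recurrence}

We first show that convolution against the cotangent is bounded in the norms $\|\cdot\|_N$. Then we solve \eqref{eq:rec} in $X$.

\subsection{Basic settings and notations}
Fix an even smooth function $\chi:\R\to[0,1]$ which equals $1$ on $[-1/8,1/8]$ and vanishes outside $[-1/4,1/4]$. Let $\gamma:=\int\chi$. For $H\geq1$, define $\chi_H$ on $\T$ by $\chi_H(x):=\chi(Hx)$ for $|x|\leq1/2$.

\begin{defi}
Let $H\geq1$. An \emph{$H$-atom} is a $C^3$ function $K:\T\to\C$ with integral zero, which vanishes for $\dn x>1/H$ and satisfies $|K^{(p)}|\leq H^{p+1}$ for $0\leq p\leq3$. An \emph{$H$-ladder} is a sum $K_0+\dots+K_I$, where $2^{-I}H\geq1$ and each $K_i$ is a $2^{-i}H$-atom.
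\end{defi}

Write an $H$-atom as $K(x)=\sum_mk_me(mx)$. The zero mean and three integrations by parts give
\begin{equation}\label{eq:coef}
|k_m|\lesssim\min\big(|m|/H,\ (H/|m|)^3\big)\quad(m\neq0),\qquad k_0=0.
\end{equation}

\begin{lem}\label{lem:ladder}
For every $H\geq1$, each of the functions $(1-\chi_H(x))\cot\pi x$ and $1-\gamma^{-1}H\chi_H(x)$ is an absolute constant times an $H$-ladder.
\end{lem}

\begin{proof}
Let $H_i:=2^{-i}H$ and choose $I$ with $1\leq H_I<2$. The first function is the sum of $(\chi_{H_{i+1}}-\chi_{H_i})\cot\pi x$ for $0\leq i<I$ and of $(1-\chi_{H_I})\cot\pi x$. The $i$-th term is odd and is supported in $1/(8H_i)\leq\dn x\leq1/H_i$, so it is a bounded multiple of an $H_i$-atom. For the second function, use the terms $\gamma^{-1}(H_{i+1}\chi_{H_{i+1}}-H_i\chi_{H_i})$ and $1-\gamma^{-1}H_I\chi_{H_I}$, all of which have mean zero.
\end{proof}

\subsection{Cancellation in weighted cotangent sums}

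\begin{lem}\label{lem:cancel}
Let $z$ be supported in $[1,N]$, and let $K$ be an $H$-ladder with $H\leq N$. Then
\[
\Big|\sum_jK(j\theta)z_j\Big|\lesssim N(H/N)^{1/4}\|z\|_N,\qquad
\sup_{\xi\in\T}\Big|\sum_jK(j\theta)z_je(j\xi)\Big|\lesssim N\|z\|_N .
\]
\end{lem}

\begin{proof}
Assume $\|z\|_N=1$, fix $\xi$, and put $\eta_m:=\xi+m\theta$. Call $m\neq0$ \emph{resonant} if $\dn{\eta_m}<\kappa/(8|m|)$.

\vskip 0.2cm
\textbf{Claim 1.} If $K$ is a single $H$-atom with $H\leq N$, then
\[
\frac1N\Big|\sum_jK(j\theta)z_je(j\xi)\Big|\lesssim\Big(\frac HN\Big)^{1/4}+\sum_{m\text{ resonant}}\min\Big(\frac{|m|}H,\frac{H^3}{|m|^3}\Big)(1+N\dn{\eta_m})^{-1/4}.
\]

Let $L:=\lfloor H\rfloor$ and $\varphi_l:=\max(L-|l|,0)/L^2$. These weights sum to $1$, and
\[
0\leq\widehat\varphi(\eta)=\Big(\frac{\sin\pi L\eta}{L\sin\pi\eta}\Big)^2\lesssim(1+H\dn\eta)^{-2}.
\]
We replace $z$ by $\varphi*z$. Only the indices $j\in S(0,H)$ matter. For $|l|\leq H$, the sequence $\Delta_lz$ is non-zero at $O(N/H)$ of them, by \eqref{eq:count}. By the Cauchy--Schwarz inequality, the replacement changes the sum by at most
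\[
H\sum_l\varphi_l\|\Delta_{-l}z\|_{\ell^1(S(0,H))}\lesssim H\,(N/H)^{1/2}(N/H)^{1/4}=N(H/N)^{1/4}.
\]
The new sum equals $\sum_{m\neq0}k_m\widehat\varphi(\eta_m)\widehat z(\eta_m)$. Its resonant terms are bounded as claimed, by \eqref{eq:coef} and Lemma~\ref{lem:norm}(3).

Divide the non-resonant $m$ into the blocks $B_0:=\{0<|m|\leq H\}$ and $B_p:=\{2^{p-1}H<|m|\leq2^pH\}$ for $p\geq1$. On $B_p$ we have $|k_m|\lesssim8^{-p}$ and $\dn{\eta_m}\geq\kappa/(2^{p+3}H)$, hence $|\widehat z(\eta_m)|\lesssim N(2^pH/N)^{1/4}$. By \eqref{eq:bt}, the points $\eta_m$ with $m\in B_p$ are $\kappa/(2^{p+1}H)$-separated, so $\sum_{m\in B_p}\widehat\varphi(\eta_m)\lesssim2^p$. The non-resonant terms therefore total
\[
\lesssim N(H/N)^{1/4}\sum_{p\geq0}8^{-p}\,2^{p/4}\,2^p\lesssim N(H/N)^{1/4}.
\]
This proves Claim~1.

\vskip 0.2cm
\textbf{Claim 2.} If $m\neq m'$ are resonant and $|m|\leq|m'|$, then $\dn{\eta_m}\geq3\kappa/(8|m'|)$ and $|m'|>3|m|$.

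Indeed, $\dn{\eta_m-\eta_{m'}}\geq\kappa/(2|m'|)$ by \eqref{eq:bt}, while $\dn{\eta_{m'}}<\kappa/(8|m'|)$. This gives the first inequality. The second follows because $\dn{\eta_m}<\kappa/(8|m|)$.

\vskip 0.2cm
Now let $K$ be an $H$-ladder, and sum Claim~1 over its atoms. The terms $(2^{-i}H/N)^{1/4}$ add up to $O((H/N)^{1/4})$. For $\xi=0$ no integer is resonant, so the first estimate follows. For general $\xi$, the resonant terms add up to
\[
\lesssim\sum_{m\text{ resonant}}\min\big(1,(N/|m|)^3\big)(1+N\dn{\eta_m})^{-1/4}.
\]
List the resonant integers as $m_1,m_2,\dots$ by increasing absolute value. By Claim~2, we have $|m_{s+1}|>3|m_s|$. The terms with $|m_s|>N$ thus have a bounded sum. If $|m_{s+1}|\leq N$, then the term of $m_s$ is $O((|m_{s+1}|/N)^{1/4})$ by Claim~2, and these terms also have a bounded sum. At most one term remains, and it is at most $1$.
\end{proof}

\begin{lem}\label{lem:cot}
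Let $z$ be supported in $[1,N]$ and let $1\leq H\leq N$. Then
\begin{gather}
\Big|\sum_jc_j\big(1-\chi_H(j\theta)\big)z_j\Big|+\Big|\sum_j\big(1-\gamma^{-1}H\chi_H(j\theta)\big)z_j\Big|\lesssim N(H/N)^{1/4}\|z\|_N,\label{eq:far}\\
\Big|\sum_jc_jz_je(j\xi)\Big|+\Big|\sum_jc_j\chi_H(j\theta)z_je(j\xi)\Big|\lesssim N\|z\|_N\qquad\text{for all }\xi\in\T.\label{eq:mult}
\end{gather}
\end{lem}

\begin{proof}
Lemmas~\ref{lem:ladder} and~\ref{lem:cancel} give \eqref{eq:far}. They also bound $\sum_jc_j(1-\chi_H(j\theta))z_je(j\xi)$ by $O(N\|z\|_N)$ for each $H\in[1,N]$. By \eqref{eq:count}, the sum $\sum_jc_j\chi_N(j\theta)z_je(j\xi)$ has $O(1)$ non-zero terms, each of size $O(N\sup|z|)$. Taking $H=N$ therefore bounds the first sum in \eqref{eq:mult}. The second is bounded by subtraction.
\end{proof}

\subsection{The convolution estimate}

\begin{prop}\label{prop:conv}
If $z$ and $w$ are supported in $[1,N]$, then
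\[
\|z*w\|_N+\|(cz)*w\|_N\lesssim N\|z\|_N\|w\|_N .
\]
\end{prop}

\begin{proof}
Assume $\|z\|_N=\|w\|_N=1$. Translation invariance gives $\|z*w\|_N\leq\sum_j|z_j|\leq N$.

For every $n$, the sequence $j\mapsto z_jw_{n-j}$ is supported in $[1,N]$ and has norm at most $1$, by Lemma~\ref{lem:norm}(1). Applying \eqref{eq:mult} to it, we obtain $\sup|(cz)*w|\lesssim N$.

Fix $x\in\T$ and $|l|\leq H\leq N$. Split $cz=F+G$, where
\[
F_j:=c_j\big(1-\chi_H(j\theta)\big)z_j,\qquad G_j:=c_j\chi_H(j\theta)z_j .
\]
By \eqref{eq:far}, applied to the same sequences $j\mapsto z_jw_{n-j}$, we have $\sup|F*w|\lesssim N(H/N)^{1/4}$. Since $F*w$ is supported in $[1,2N]$, estimate \eqref{eq:count} gives
\[
\|\Delta_l(F*w)\|_{\ell^2(S(x,H))}\lesssim(N/H)^{1/2}\,N(H/N)^{1/4}=N(N/H)^{1/4}.
\]

If $n\in S(x,H)$ and $G_j\neq0$, then $n-j$ belongs to $S':=S(x-1/H,H)\cup S(x+1/H,H)$. Hence
\[
\Delta_l(G*w)=G*(\one_{S'}\Delta_lw)\qquad\text{on }S(x,H).
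\]
By Plancherel's theorem and \eqref{eq:mult},
\[
\|\Delta_l(G*w)\|_{\ell^2(S(x,H))}\leq\sup|\widehat G|\;\|\Delta_lw\|_{\ell^2(S')}\lesssim N(N/H)^{1/4}.
\]
Together, these two estimates give $[(cz)*w]_N\lesssim N$.
\end{proof}

\subsection{The fixed point}
For $z,w\in X$, put $\cQ(z,w)_1=\cR(z,w)_1:=0$ and, for $n\geq2$,
\[
\cQ(z,w)_n:=\frac1{n-1}\sum_{j=1}^{n-1}z_jw_{n-j},\qquad
\cR(z,w)_n:=\frac1{n-1}\sum_{j=1}^{n-1}c_jz_jw_{n-j}.
\]
For $g\in X$ and $n\geq1$, put
\begin{equation}\label{eq:T}
(\cT g)_n:=g_n-2t_n,\qquad t_n:=n\sum_{j\geq n}\frac{g_j}{j(j+1)} .
\end{equation}

\begin{lem}\label{lem:ops}
The operators $\cQ,\cR:X\times X\to X$ and $\cT:X\to X$ have norms $O(1)$. The sequence $\ve=\cT g$ satisfies
\begin{equation}\label{eq:inverse}
\ve_n-\frac2{n-1}\sum_{j=1}^{n-1}\ve_j=g_n,\qquad n\geq2 .
\end{equation}
Moreover, $\cT\cR(\one,\one)$ is the sequence $b$ of \eqref{eq:b}.
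\end{lem}

\begin{proof}
On a dyadic block $(M/2,M]$ with $M\geq2$, the sequences $\cQ(z,w)$ and $\cR(z,w)$ depend only on $z\one_{[1,M]}$ and $w\one_{[1,M]}$. The factor $\one_{(M/2,M]}(n)/(n-1)$ has variation $O(1/M)$. So the bounds for $\cQ$ and $\cR$ follow from Proposition~\ref{prop:conv} and Lemmas~\ref{lem:norm} and~\ref{lem:dyadic}.

Next, $|t_n|\leq\sup|g|$ and
\begin{equation}\label{eq:t}
nt_{n+1}=(n+1)t_n-g_n .
\end{equation}
Thus $|t_{n+1}-t_n|\leq2\sup|g|/n$, and $t$ has variation $O(\sup|g|)$ on each dyadic block. Hence $\cT$ is bounded, again by Lemmas~\ref{lem:norm} and~\ref{lem:dyadic}. Induction with \eqref{eq:t} gives $\sum_{j<n}\ve_j=-(n-1)t_n$, which implies \eqref{eq:inverse}.

Finally, let $g=\cR(\one,\one)$. The points $j\theta$ with $0\leq j\leq M$ are $\kappa/M$-separated, so $\sum_{j\leq M}|c_j|\lesssim M\log2M$. We may therefore interchange the two summations in $t_n$. Using $\sum_{j\geq m}\frac1{(j-1)j(j+1)}=\frac1{2(m-1)m}$, we get $2t_n=g_n-b_n$.
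\end{proof}

All the results of the introduction will be derived from the next theorem.

\begin{thm}\label{thm:fixed}
There is $\tau_0=\tau_0(\kappa)>0$ such that, for $|\tau|<\tau_0$, the recurrence \eqref{eq:rec} has a solution $y=\one+\ve\in X$ with
\[
\|\ve\|\lesssim|\tau|,\qquad\|\ve-\tau b\|\lesssim|\tau|^2 .
\]
It depends holomorphically on $\tau$. The sequence $\ve$ is the limit in $X$ of the iterates of $0$ under the map
\[
\mathcal F(z):=\cT\big(\cQ(z,z)+\tau\cR(\one+z,\one+z)\big).
\]
\end{thm}

\begin{proof}
Let $B\geq1$ bound $\|\one\|$ and the norms of $\cQ$, $\cR$ and $\cT$. Put $r:=1/(8B^2)$ and $\tau_0:=r/(8B^4)$. For $z,z'$ in the closed ball of radius $r$,
\begin{gather*}
\|\mathcal F(z)\|\leq B^2(r^2+4B^2|\tau|)\leq r,\\
\|\mathcal F(z)-\mathcal F(z')\|\leq B^2(2r+4B|\tau|)\|z-z'\|\leq\tfrac12\|z-z'\|.
\end{gather*}
So the iterates of $0$, which are polynomials in $\tau$, converge uniformly in $\tau$ to a fixed point $\ve$. We have $\|\ve\|\leq2\|\mathcal F(0)\|\lesssim|\tau|$. Since $\mathcal F(0)=\tau b$, bilinearity gives
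\[
\|\ve-\tau b\|=\|\mathcal F(\ve)-\mathcal F(0)\|\lesssim\|\ve\|^2+|\tau|\,\|\ve\|\lesssim|\tau|^2.
\]
For $n\geq2$ we have $\cQ(y,y)_n=1+\frac2{n-1}\sum_{j<n}\ve_j+\cQ(\ve,\ve)_n$. Hence \eqref{eq:inverse} yields $y_n=\cQ(y,y)_n+\tau\cR(y,y)_n$, which is \eqref{eq:rec}.
\end{proof}

\section{Proof of the main results}

In this section $|\rho|<\rho_0$, where $\rho_0=\rho_0(\kappa)<1$ is sufficiently small. The sequence $y=\one+\ve$ is given by Theorem~\ref{thm:fixed}, and $u$, $v$, $h$ are given by Lemma~\ref{lem:rec}. We may assume that $1/2\leq\re(\beta y_n)\leq3/2$ for all $n$.

\subsection{The linearizing map and its coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The argument has three steps.

\vskip 0.2cm
\noindent\textbf{Step I.} The map $h$ has a quasiconformal extension.

Let $\Sigma_M(\xi):=\sum_{n\leq M}d_ny_ne(n\xi)$. Since $d_n=(1+ic_n)/2$, estimate \eqref{eq:mult} gives $|\Sigma_M(\xi)|\lesssim M$. For $\zeta=re(\xi)\in\D$, Lemma~\ref{lem:rec} and summation by parts give
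\[
\Big|\frac{\zeta h''(\zeta)}{h'(\zeta)}\Big|=|\zeta v'(\zeta)|=|\rho\beta|(1-r)\Big|\sum_{M\geq1}\Sigma_M(\xi)r^M\Big|\lesssim\frac{|\rho|}{1-r}.
\]
By Lemma~\ref{lem:becker}, $h$ extends to a quasiconformal homeomorphism of $\C$ with complex dilatation $O(|\rho|)$.

\vskip 0.2cm
\noindent\textbf{Step II.} The map $h$ has Carleson's normalization.

The bounds on $\re(\beta y_n)$ give
\begin{equation}\label{eq:radial}
(1-r)^{3/2}\leq|1-h(r)|\leq(1-r)^{1/2},\qquad0\leq r<1 .
\end{equation}
Hence $h(1)=1$. Suppose that the radius of convergence of $h$ exceeds $1$. By \eqref{eq:radial}, the zero of $1-h$ at $1$ is simple. The meromorphic function $h'(\lambda\zeta)/h'(\zeta)$ equals $e^{-\rho u}$ in $\D$. So its logarithmic derivative is $-\rho h'/(1-h)$, which has residue $\rho$ at $1$. This forces $\rho\in\Z$, contrary to $0<|\rho|<1$.

Every other linearizing map has the form $h(t\zeta)$. Radius of convergence $1$ requires $|t|=1$, and then $h(t)=1$ requires $t=1$, because $h$ is injective on $\overline\D$. This proves (1).

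\vskip 0.2cm
\noindent\textbf{Step III.} Estimates of the coefficients.

We have $a_\nu=\beta(1+\ve_{\nu+1})$ and $\|b\|\lesssim1$, so (2) follows from Theorem~\ref{thm:fixed}. From \eqref{eq:b} we obtain
\[
b_{n+1}-b_n=\frac{b_{n+1}+c_n}{n+1}.
\]
There are infinitely many $n\geq2$ with $\dn{n\theta}<1/n$, and for them $|c_n|\geq\cot(\pi/n)$. Hence $\limsup|b_{n+1}-b_n|\geq1/\pi$. By (2),
\[
\limsup_{\nu\to\infty}|a_{\nu+1}-a_\nu|\geq\frac{|\rho|}{2\pi}-O(|\rho|^2),
\]
which gives (3) for small $\rho_0$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Bounded type is necessary, for every $\rho\neq0,-1$. Indeed, let $\theta$ be any irrational number. Suppose that a linearizing map $h$ is univalent in $\D$ and omits $1$, and that $\liminf|a_\nu|>0$. Differentiating the functional equation gives $\log h'(\zeta)-\log h'(\lambda\zeta)=-\rho\log(1-h(\zeta))$. Therefore
\[
\zeta h''(\zeta)/h'(\zeta)=\rho\sum_{n\geq1}d_na_{n-1}\zeta^n .
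\]
Koebe's bound $|h''/h'|\leq6/(1-|\zeta|^2)$ and Cauchy's estimate show that $|d_n|/n$ is bounded. This is \eqref{eq:bt}.
\end{rmk}

\subsection{The angle at the critical point}

\begin{proof}[Proof of Theorem~\ref{thm:angle}]
For real $\rho$, the sequence $\tau b$ is purely imaginary. So Theorem~\ref{thm:fixed} and Lemma~\ref{lem:norm}(1) give
\begin{equation}\label{eq:real}
\|\re\ve\|\lesssim\rho^2 .
\end{equation}
By Lemma~\ref{lem:tail}, on $\overline\D\setminus\{1\}$ we have
\[
\log(1-h(\zeta))=-u(\zeta)=\beta\log(1-\zeta)-\beta\sum_{n\geq1}\frac{\ve_n}{n}\zeta^n .
\]
Taking real parts and using \eqref{eq:head} and \eqref{eq:real} gives the second formula. The left side of the first formula equals
\[
\im\big(u(e^{it})-u(e^{-it})\big)=\beta(\pi-t)+2\beta\sum_{n\geq1}\re\ve_n\,\frac{\sin nt}{n}.
\]
Apply \eqref{eq:head} to $\re\ve$ at $\zeta=e^{it}$ and take the imaginary part. By \eqref{eq:real}, the last sum is $O(\rho^2)$.
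\end{proof}

\subsection{Self-similarity}

\begin{proof}[Proof of Theorem~\ref{thm:scaling}]
We show that the fixed point $\ve$ has limits along a family of geometrically growing sequences of indices, and then pass to $h$.

\vskip 0.2cm
\noindent\textbf{Step I.} Rescaling the indices.

Let $\Gamma:=\Z+\theta\Z$, and let $\omega^*$ denote the Galois conjugate of $\omega\in\mathbb Q(\theta)$. By Dirichlet's unit theorem for the multiplier ring of $\Gamma$, there is $\alpha>1$ with $\alpha\Gamma=\Gamma$ and $\alpha^*=1/\alpha$. For $\omega\in\Gamma$ and $k\geq0$, write $\alpha^{-k}\omega=j_k(\omega)\theta-p$ with $j_k(\omega),p\in\Z$. The map $j_k:\Gamma\to\Z$ is additive, and
\begin{equation}\label{eq:jk}
\frac{j_k(\omega)}{\alpha^k}=\sigma(\omega)+\frac{\alpha^{-2k}\omega}{\theta-\theta^*},\qquad\text{where }\sigma(\omega):=\frac{\omega^*}{\theta^*-\theta}.
\end{equation}
The map $\sigma$ is injective, and $\{(\sigma(\omega),\omega):\omega\in\Gamma\}$ is a lattice in $\R^2$.

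Let $X_c$ be the set of $z\in X$ for which $\lim_kz_{j_k(\omega)}$ exists for every $\omega\in\Gamma$. This condition is automatic when $\sigma(\omega)\leq0$, since then $j_k(\omega)\leq0$ for large $k$. The set $X_c$ is a closed subspace of $X$ which contains $\one$.

\vskip 0.2cm
\noindent\textbf{Step II.} Convergence of rescaled sums.

Let $A\geq1$. Call a family of sequences $(z^k)_{k\geq0}$ \emph{admissible} if $z^k$ is supported in $[1,A\alpha^k]$, the norms $\|z^k\|_{A\alpha^k}$ are bounded, and $\lim_kz^k_{j_k(\omega)}$ exists for every $\omega\in\Gamma$. We claim that, for such a family, both
\[
\alpha^{-k}\sum_jz^k_j\qquad\text{and}\qquad\alpha^{-k}\sum_jc_jz^k_j
\]
converge as $k\to\infty$.

Fix $R\geq1$. For large $k$, the map $j_k$ is a bijection from $\{\omega\in\Gamma:|\omega|\leq R\}$ onto $\{j:\dn{j\theta}\leq R\alpha^{-k}\}$. Apply \eqref{eq:far} with $N=A\alpha^k$ and $H=\alpha^k/R$. Up to errors bounded by $R^{-1/4}$ times a constant independent of $k$ and $R$, the two sums are
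\[
\frac1{\gamma R}\sum_{\omega}\chi(\omega/R)\,z^k_{j_k(\omega)}\qquad\text{and}\qquad
\sum_{\omega}\alpha^{-k}\cot(\pi\alpha^{-k}\omega)\,\chi(\omega/R)\,z^k_{j_k(\omega)} .
\]
By \eqref{eq:jk}, for large $k$ we may let $\omega$ run over the fixed finite set
\[
\{\omega\in\Gamma\setminus\{0\}:|\omega|\leq R,\ |\sigma(\omega)|\leq A+1\}.
\]
Each term converges as $k\to\infty$. Since $R$ is arbitrary, the two original sequences are Cauchy, and the claim follows.

\vskip 0.2cm
\noindent\textbf{Step III.} The sequence $y$ belongs to $X_c$.

By Theorem~\ref{thm:fixed}, it suffices to show that $\cQ$, $\cR$ and $\cT$ preserve $X_c$. Fix $\omega$ with $\sigma(\omega)>0$, and write $n=n(k):=j_k(\omega)$, so that $n/\alpha^k\to\sigma(\omega)$. Take $A>\max(1,\sigma(\omega))$ with $A\notin\sigma(\Gamma)$, and consider only large $k$.

For $z,w\in X_c$, put $z^k_j:=z_jw_{n-j}$. Its norm is bounded by Lemma~\ref{lem:norm}(1), and its value at $j_k(\omega_1)$ is $z_{j_k(\omega_1)}w_{j_k(\omega-\omega_1)}$. So this family is admissible. By Step~II, both $\cQ(z,w)_n$ and $\cR(z,w)_n$ converge.

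For $g\in X_c$, put
\[
z^k_j:=g_j\,\frac{n\alpha^k}{j(j+1)}\,\one_{[n,A\alpha^k]}(j).
\]
The factor multiplying $g_j$ has uniformly bounded variation. It converges along each $j_k(\omega_1)$, because $\sigma$ is injective and $A\notin\sigma(\Gamma)$. So this family is admissible too. The convergent sums $\alpha^{-k}\sum_jz^k_j$ differ from the number $t_n$ in \eqref{eq:T} by at most $n\sup|g|/(A\alpha^k)$. Since $A$ can be arbitrarily large, $t_n$ converges, and hence so does $(\cT g)_n$.

\vskip 0.2cm
\noindent\textbf{Step IV.} The scaling limit of $h$.

For $w\in\Pi$, put $\psi_w(t):=(e^{-tw}-e^{-t})/t$ and
\[
U_k(w):=u(e^{-w/\alpha^k})-u(e^{-1/\alpha^k})=\beta\alpha^{-k}\sum_{n\geq1}y_n\psi_w(n/\alpha^k).
\]
On a compact subset of $\Pi$ this is defined for all large $k$, and the maps in the theorem are the functions $e^{-U_k}$.

Let $A\geq1$ with $A\notin\sigma(\Gamma)$. By \eqref{eq:tail}, on a compact subset of $\Pi$ the terms with $n>A\alpha^k$ contribute at most a constant times $A^{-1/4}$, uniformly for large $k$. Since $\psi_w$ is $C^1$ on $[0,A]$, Steps~II and~III show that the sum of the remaining terms converges for each $w$. These truncated sums are uniformly Lipschitz in $w$, because $|\partial_w\psi_w|\leq1$. Therefore $U_k$ converges locally uniformly on $\Pi$ to a function $U$.

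The identity $U_{k+1}(w)=U_k(w/\alpha)-U_k(1/\alpha)$ gives $U(w/\alpha)-U(w)=U(1/\alpha)$. Consequently,
\[
\frac{1-h(e^{-w/\alpha^{k+1}})}{1-h(e^{-w/\alpha^k})}=e^{U_k(w)-U_k(w/\alpha)}\longrightarrow\Lambda(\rho):=e^{-U(1/\alpha)}
\]
uniformly for $w\in\Pi$ with $1\leq|w|\leq\alpha$. Every small point of $\Pi$ has the form $w/\alpha^k$ with such a $w$, so the second assertion of the theorem follows.

Finally, $U_k(1/\alpha)$ is a combination of the numbers $\beta y_n$ with positive weights. The sum of these weights is
\[
\log\frac{1-e^{-1/\alpha^k}}{1-e^{-1/\alpha^{k+1}}}\longrightarrow\log\alpha .
\]
So the functions $\rho\mapsto U_k(1/\alpha)$ are holomorphic and uniformly bounded, and $\Lambda$ is holomorphic by Vitali's theorem. For real $\rho$, estimate \eqref{eq:real} gives $\re U(1/\alpha)=(\beta+O(\rho^2))\log\alpha$. This is the stated formula for $|\Lambda(\rho)|$.
\end{proof}

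\begin{thebibliography}{GaY16}

\bibitem[Be72]{Be72} J.~Becker, \emph{L\"ownersche Differentialgleichung und quasikonform fortsetzbare schlichte Funktionen}, J. Reine Angew. Math. \textbf{255} (1972), 23--43.

\bibitem[Ca92]{Ca92} L.~Carleson, \emph{Geometry of Julia sets}, in: Problems in holomorphic dynamics (B.~Bielefeld and M.~Lyubich, eds.), Stony Brook IMS preprint 1992/7, arXiv:math/9205209.

\bibitem[CEL80]{CEL80} P.~Collet, J.-P.~Eckmann and O.~E.~Lanford III, \emph{Universal properties of maps on an interval}, Comm. Math. Phys. \textbf{76} (1980), 211--254.

\bibitem[Do87]{Do87} A.~Douady, \emph{Disques de Siegel et anneaux de Herman}, S\'eminaire Bourbaki, Ast\'erisque \textbf{152--153} (1987), 151--172.

\bibitem[GaY16]{GaY16} D.~Gaidashev and M.~Yampolsky, \emph{Golden mean Siegel disk universality and renormalization}, arXiv:1604.00717.

\bibitem[GoY15]{GoY15} I.~Gorbovickis and M.~Yampolsky, \emph{Rigidity, universality, and hyperbolicity of renormalization for critical circle maps with non-integer exponents}, arXiv:1505.00686.

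\bibitem[GS03]{GS03} J.~Graczyk and G.~\'Swi\k{a}tek, \emph{Siegel disks with critical points in their boundaries}, Duke Math. J. \textbf{119} (2003), 189--196.

\bibitem[HL30]{HL30} G.~H.~Hardy and J.~E.~Littlewood, \emph{Some problems of Diophantine approximation: a series of cosecants}, Bull. Calcutta Math. Soc. \textbf{20} (1930), 251--266.

\bibitem[JR83]{JR83} L.~Jonker and D.~Rand, \emph{Universal properties of maps of the circle with $\varepsilon$-singularities}, Comm. Math. Phys. \textbf{90} (1983), 273--292.

\bibitem[Kn12]{Kn12} O.~Knill, \emph{Selfsimilarity in the Birkhoff sum of the cotangent function}, preprint, 2012.

\bibitem[LP08]{LP08} R.~de la Llave and N.~P.~Petrov, \emph{Boundaries of Siegel disks -- numerical studies of their dynamics and regularity}, arXiv:0805.3477.

\bibitem[MN83]{MN83} N.~S.~Manton and M.~Nauenberg, \emph{Universal scaling behaviour for iterated maps in the complex plane}, Comm. Math. Phys. \textbf{89} (1983), 555--570.

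\bibitem[Mc98]{Mc98} C.~T.~McMullen, \emph{Self-similarity of Siegel disks and Hausdorff dimension of Julia sets}, Acta Math. \textbf{180} (1998), 247--292.

\bibitem[Pe66]{Pe66} J.~Peetre, \emph{On convolution operators leaving $L^{p,\lambda}$ spaces invariant}, Ann. Mat. Pura Appl. \textbf{72} (1966), 295--304.

\bibitem[Zh11]{Zh11} G.~Zhang, \emph{All bounded type Siegel disks of rational maps are quasi-disks}, Invent. Math. \textbf{185} (2011), 421--466.

\end{thebibliography}
\end{document}
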